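\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thl}{Lemma}[section]
\newtheorem{thp}[thl]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ang}{\triangleright}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ld}{\mathcal{L}^+(D)}
\newcommand{\FD}{\mathbb{F}(D)}
\newcommand{\BA}{\mathbb{B}_1(\mathfrak{A})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\title{Invariant integration on the quantum $(n,1)$-matrix ball:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
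K\"ursten and Wagner extended the action of $\U_q(\mathrm{su}_{n,1})$ on the
quantum ball to algebras of Hilbert space operators and showed that a weighted
trace is an invariant integral on them. A short proof of this theorem is given.
It rests on one identity, which recovers a skew derivation of non-zero degree
from its value on a single invertible element. The identity first produces the
operators implementing the action. It then shows that the extended action
satisfies all defining relations of non-zero degree, including the Serre
relations. A single commutator is left to be computed.

\smallskip\noindent
{\bf MSC-class:} 17B37, 47L60, 81R50
\end{abstract}

\section{Introduction}

Harmonic analysis on a homogeneous space begins with an invariant measure. If
the space is not compact, the measure cannot be expected to integrate
polynomials, and one needs functions which decay at infinity. A quantum space,
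however, is usually given only by its polynomial algebra. So the decaying
functions have to be constructed, and the symmetry has to be extended to them.

For quantum matrix balls, Shklyarov, Sinel'shchikov and Vaksman \cite{SSV}
obtained such functions by adjoining the vacuum projection of the Fock
representation, and they expressed the invariant integral as a weighted trace.
For the $(n,1)$-ball, K\"ursten and Wagner \cite{KW} went further. They wrote
the action as a sum of left and right multiplications by operators $A_j$, $B_j$,
$\rho_j$, which they called an {\it operator expansion}. The same formulas
define an action on the algebra $\ld$ of operators on the domain of the
representation, and a weighted trace is invariant on the subalgebras of finite
rank and of rapidly decreasing operators. This holds for unbounded and for
reducible representations as well. Our purpose is a simpler proof of this
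theorem, which is Lemma~4.3 together with Proposition~4.4 in the arXiv version
of \cite{KW}. It appears below as Lemma~\ref{expansion} and
Propositions~\ref{module} and~\ref{integral}.

The proof in \cite{KW} consists of three calculations. The Serre relations and
the commutators of the $A_j$ and $B_j$ are worked out. The relations of the
Hopf algebra are then checked on $\ld$ by expanding the iterated actions.
Finally, the formulas are compared with the given action on each generator of
the ball. Osuna Castro and Wagner \cite{OW} use the same method for another
real form. The adjoint actions on the modified enveloping algebras of De Commer
\cite{DC} explain the second calculation, but they take the relations from the
first one as input.

We replace almost all of this by one observation. The grading of the ball is
implemented by elements $Q_1,\dots,Q_n$ which are invertible in the
representation. Apply a skew derivation $\partial$ of non-zero degree to the
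commutation rule between a suitable $Q_l$ and an arbitrary element. The result
says that $\partial$ is inner, induced by a multiple of
$\partial(Q_l)Q_l^{-1}$. For the generator $E_j$, this yields the operator
$A_j$ and the operator expansion at once. A defining relation of non-zero
degree also acts as a skew derivation, now on $\ld$. It annihilates $Q_l$
because it holds on the ball, and therefore it vanishes on all of $\ld$. No
relation between operators $A_i$, $B_j$ with different indices is ever
computed.

The inner derivation argument is of a familiar kind in ring theory. See Osborn
and Passman \cite{OP} for derivations of quantum tori, and Jordan \cite{Jo} for
skew derivations which become inner after a normal element is inverted. It is
also known that the Serre relations hold automatically on integrable modules
\cite[Appendix~B]{KMPY}; no local finiteness is assumed here. The operators,
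the weight in the trace and the use of the trace property are those of
\cite{KW}. Our contribution is the twofold use of the inner derivation formula.
As in \cite{KW}, the Hopf algebra and its action on the polynomial algebra are
the given data. None of the results of \cite{KW} is used.

\section{Preliminaries}

\subsection{Algebraic preliminaries}

Fix $n\ge1$ and $0<q<1$, and put $\lambda=q-q^{-1}$. Let $(a_{ij})$ be the
Cartan matrix of type $A_n$. We denote by $\tU$ the algebra generated by $E_j$,
$F_j$ and commuting invertible elements $K_j$, $1\le j\le n$, subject only to
\begin{equation}\label{torus}
 K_iE_j=q^{a_{ij}}E_jK_i,\qquad K_iF_j=q^{-a_{ij}}F_jK_i .
\end{equation}
It is a Hopf algebra with counit $\varepsilon(K_j)=1$,
$\varepsilon(E_j)=\varepsilon(F_j)=0$ and
\begin{gather*}
 \Delta K_j=K_j\otimes K_j,\quad
 \Delta E_j=E_j\otimes1+K_j\otimes E_j,\quad
 \Delta F_j=F_j\otimes K_j^{-1}+1\otimes F_j,\\
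 S(K_j)=K_j^{-1},\quad S(E_j)=-K_j^{-1}E_j,\quad S(F_j)=-F_jK_j .
\end{gather*}
Consider the elements
\begin{align*}
 r_{ij}&=E_iF_j-F_jE_i-\delta_{ij}\lambda^{-1}(K_i-K_i^{-1}),\\
 s_{ij}&=E_iE_j-E_jE_i &&(|i-j|>1),\\
 s_{ij}&=E_i^2E_j-(q+q^{-1})E_iE_jE_i+E_jE_i^2 &&(|i-j|=1),
\end{align*}
and let $s'_{ij}$ be $s_{ij}$ with $F$ in place of $E$. The Hopf *-algebra
$\U=\U_q(\mathrm{su}_{n,1})$ is the quotient of $\tU$ by all $r_{ij}$,
$s_{ij}$, $s'_{ij}$, with the involution $K_j^*=K_j$, $E_j^*=\kappa_jK_jF_j$.
Here $\kappa_j=1$ for $j<n$ and $\kappa_n=-1$.

A {\it $\U$-module *-algebra} is a *-algebra with a left $\U$-action $\ang$
such that
\[
 u\ang(xy)=(u_{(1)}\ang x)(u_{(2)}\ang y),\qquad (u\ang x)^*=S(u)^*\ang x^*,
\]
and $u\ang1=\varepsilon(u)1$ if there is a unit. It is enough to check these
conditions for generators $u$. Since $S(E_j)^*=-\kappa_jq^{-2}F_j$ and
$S(F_j)^*=-\kappa_jq^2E_j$, the condition on the involution amounts to
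\begin{equation}\label{star}
 (K_j\ang x)^*=K_j^{-1}\ang x^*,\qquad
 F_j\ang x=-\kappa_jq^2(E_j\ang x^*)^* .
\end{equation}
An {\it invariant integral} is a linear functional $h$ with
$h(u\ang x)=\varepsilon(u)h(x)$.

The first lemma is the textbook reason why $\Delta$ descends to $\U$
\cite[Chapter~4]{Ja}. We recall its proof for completeness.

\begin{thl}\label{primitive}
Let $r$ be $r_{ij}$ or $s_{ij}$, where $i\ne j$. Then
$\Delta r=r\otimes g+g'\otimes r$ in $\tU\otimes\tU$ for certain monomials
$g,g'$ in the $K_l^{\pm1}$.
\end{thl}
\begin{proof}
Write $\Delta E_i=a+b$ and $\Delta E_j=c+d$, with the summands in the order
given above. We must show that all mixed terms of $\Delta r$ cancel. For
$r_{ij}$ this holds because $a$ commutes with $1\otimes F_j$ and $b$ with
$F_j\otimes K_j^{-1}$. For $s_{ij}$ we use $ba=q^2ab$, $bc=q^{a_{ij}}cb$ and
$da=q^{a_{ij}}ad$, which settles the case $a_{ij}=0$. If $a_{ij}=-1$, the terms
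of type $aad$ and $bbc$ cancel since $1-(q+q^{-1})q^{-1}+q^{-2}=0$. Those of
type $abc$ and $abd$ add up to
\[
 (1+q^2)(abx+xab)-(q+q^{-1})(axb+bxa),\qquad x=c,d .
\]
This vanishes as $abc=q^{-1}acb$, $bca=q\,cab$, $bda=q\,abd$ and
$dab=q^{-1}adb$.
\end{proof}

The whole paper depends on the next identity.

\begin{thl}\label{key}
Let $\sigma,\tau:\Y\to\cL$ be homomorphisms of unital algebras, and let
$\partial:\Y\to\cL$ be a linear map with
$\partial(xy)=\partial(x)\tau(y)+\sigma(x)\partial(y)$. Let $Q\in\Y$ be such
that $\hat Q:=\sigma(Q)=\tau(Q)$ is invertible. Suppose that there are an
automorphism $\theta$ of $\Y$ and a number $\gamma\ne1$ with
\[
 Qx=\theta(x)Q,\qquad
 \hat Q\,\partial(x)=\gamma\,\partial(\theta(x))\,\hat Q,\qquad x\in\Y .
\]
Then, for all $y\in\Y$,
\[
 \partial(y)=A\,\tau(y)-\sigma(y)A,\qquad\text{where}\quad
 A=(1-\gamma)^{-1}\partial(Q)\,\hat Q^{-1}.
\]
In particular, $\partial(Q)=0$ implies $\partial=0$.
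\end{thl}
\begin{proof}
Write $y=\theta(x)$ and apply $\partial$ to $Qx=yQ$. This gives
\[
 \partial(Q)\tau(x)+\gamma\,\partial(y)\hat Q
 =\partial(y)\hat Q+\sigma(y)\partial(Q).
\]
Insert $\tau(x)=\hat Q^{-1}\tau(y)\hat Q$ and multiply by $\hat Q^{-1}$ on the
right.
\end{proof}

\subsection{Operator theoretic preliminaries}

Let $D$ be a dense subspace of a Hilbert space $\Hh$. The linear maps $D\to D$
whose adjoint is defined on $D$ and preserves $D$ form a *-algebra $\ld$. We
write $x^*$ for the restricted adjoint and $\bar x$ for the closure. Let $\FD$
be the span of the operators $\ip{\,\cdot\,}{\psi}\varphi$ with
$\varphi,\psi\in D$. It is a *-ideal of $\ld$. For a unital *-subalgebra $\fA$
of $\ld$, put
\[
 \BA=\{\,t\in\ld\,;\ \ov{atb}\text{ is of trace class for all }a,b\in\fA,\ \
 \bar t\,\Hh\subset D,\ \bar t^{\,*}\Hh\subset D\,\}.
\]
This is a *-algebra containing $\FD$. Whenever $\BA$ is considered, we assume:
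\begin{itemize}
\item[(D)] $D$ is the union of an increasing sequence of closed subspaces of
 $\Hh$, or $D=\bigcap_{a\in\fA}D(\bar a)$.
\end{itemize}
Both kinds of domains in \cite{KW} satisfy (D), and Section~\ref{concl} shows
that the condition cannot be omitted. The following facts are standard; compare
\cite[Section~5.1]{S}.

\begin{thl}\label{trace}
Let $\mathbb B$ be $\FD$ or $\BA$. For $t\in\mathbb B$ and $a\in\fA$, the
operators $at$ and $ta$ belong to $\mathbb B$, and $\tr\ov{at}=\tr\ov{ta}$.
\end{thl}
\begin{proof}
For the first claim, only $\BA$ needs an argument, and by taking adjoints we
may restrict to $ta$. Since $(\ov{ta})^*=a^*\bar t^{\,*}$ has range in $D$, it
remains to show $\ov{ta}\,\Hh\subset D$. In the first case of (D), Baire's
theorem puts $\bar t\,\Hh$ inside one of the closed subspaces, which then
contains $\ov{ta}\,\Hh$ too. In the second case, $\ov{ta}\,\Hh\subset D(\bar b)$
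for every $b\in\fA$, because $bta$ is bounded.

Now take a Schmidt decomposition $\bar t=\sum_k\beta_k\ip{\,\cdot\,}{v_k}u_k$
with $\beta_k>0$. Then $u_k,v_k\in D$. Computing the trace of $\ov{at}=a\bar t$
with the $v_k$ and that of $\ov{ta}$ with the $u_k$, we get
$\sum_k\beta_k\ip{au_k}{v_k}$ both times.
\end{proof}

\section{Quantum disc}\label{disc}

The case $n=1$ shows how Lemma~\ref{key} finds an operator expansion. The
quantum disc has one generator $z$, with $z^*z-q^2zz^*=1-q^2$, and
\[
 K\ang z=q^2z,\qquad E\ang z=-q^{1/2}z^2,\qquad E\ang z^*=q^{-3/2}.
\]
The element $Q=1-zz^*$ satisfies $Qz=q^2zQ$ and
\begin{equation}\label{EQdisc}
 E\ang Q=q^{1/2}z^2z^*-q^{1/2}z=-q^{1/2}zQ .
\end{equation}
If $Q$ is invertible in a representation, the lemma with $\gamma=q^2$ gives
$E\ang x=Ax-(K\ang x)A$, where
$A=(1-q^2)^{-1}(E\ang Q)Q^{-1}=q^{-1/2}\lambda^{-1}z$. In terms of $A$, the
defining relation of the disc reads
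\begin{equation}\label{AAdisc}
 q^2AA^*-A^*A=\lambda^{-1}.
\end{equation}
We shall use \eqref{EQdisc} and \eqref{AAdisc} again for the last coordinate of
the ball.

\section{Quantum $(n,1)$-matrix ball}

\subsection{Algebraic relations}

The unital *-algebra $\X=\mathcal O_q(\mathrm{Mat}_{n,1})$ has generators
$z_1,\dots,z_n$ and the relations of Pusz and Woronowicz \cite{PW},
\begin{gather*}
 z_kz_l=qz_lz_k\quad(k<l),\qquad z_l^*z_k=qz_kz_l^*\quad(k\ne l),\\
 z_k^*z_k=q^2z_kz_k^*+(1-q^2)Q_{k+1},
\end{gather*}
where $Q_k=1-\sum_{j\ge k}z_jz_j^*$ and $Q_{n+1}=1$. Thus
\begin{equation}\label{zz}
 z_kz_k^*=Q_{k+1}-Q_k,\qquad z_k^*z_k=Q_{k+1}-q^2Q_k .
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. We grade $\X$ by giving
$z_k$ the degree $\nu_k=e_1+\dots+e_k$ and $z_k^*$ the degree $-\nu_k$. Let
$\theta_l$ be the automorphism which multiplies elements of degree $\mu$ by
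$q^{2\mu_l}$. Then
\begin{equation}\label{normal}
 Q_lx=\theta_l(x)Q_l,\qquad x\in\X .
\end{equation}
Indeed, $z_jz_j^*z_k$ equals $z_kz_jz_j^*$ for $j>k$ and $q^2z_kz_jz_j^*$ for
$j<k$, while $Q_kz_k=z_k(Q_{k+1}-z_k^*z_k)=q^2z_kQ_k$. This gives
\eqref{normal} for $x=z_k$, and the case $x=z_k^*$ follows by taking adjoints.

The $\U$-module *-algebra structure of $\X$ is that of \cite{SSV}; see also
\cite[Proposition~2.1]{SZ}. It is determined by \eqref{star} and the following
formulas, in which $j<n$:
\begin{equation}\label{table}
\begin{aligned}
 K_j\ang z_k&=q^{\delta_{jk}-\delta_{j+1,k}}z_k, &
 K_n\ang z_k&=q^{1+\delta_{nk}}z_k,\\
 E_j\ang z_k&=\delta_{j+1,k}\,q^{-1/2}z_j, &
 E_n\ang z_k&=-q^{1/2}z_nz_k,\\
 E_j\ang z_k^*&=-\delta_{jk}\,q^{-3/2}z_{j+1}^*,\qquad &
 E_n\ang z_k^*&=\delta_{nk}\,q^{-3/2}.
\end{aligned}
\end{equation}
Every $K_j$ fixes every $Q_l$, and $E_j$ shifts degrees by $\alpha_j$, where
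\[
 \alpha_j=-e_{j+1}\quad(j<n),\qquad \alpha_n=e_1+\dots+e_n .
\]
Note that $\alpha_1,\dots,\alpha_n$ are linearly independent.

\subsection{Representations}

Let $\pi:\X\to\ld$ be a unital *-representation; the symbol $\pi$ is dropped
where possible. Our standing assumption is that $\ld$ contains commuting
invertible hermitian elements $R_1,\dots,R_n$ with
\begin{equation}\label{R}
 Q_l=\epsilon_lR_l^2,\qquad R_lz_k=qz_kR_l\quad(l\le k),\qquad
 R_lz_k=z_kR_l\quad(l>k)
\end{equation}
for some signs $\epsilon_l=\pm1$. We put $R_{n+1}=\epsilon_{n+1}=1$. Let $\fA$
be the unital *-algebra generated by the $z_k$ and the $R_l^{\pm1}$.

The theorem of \cite{KW} concerns admissible representations of the series
$(m,0,k)$ with $|Q_l|^{-1/2}\in\ld$. In these, each $Q_l$ has a fixed sign, and
the commutation rules \eqref{R} for $R_l=|Q_l|^{1/2}$ are part of
admissibility. They are defined on a countable algebraic direct sum of Hilbert
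spaces, or on its completion in the graph topology of $\fA$, so (D) holds.
Hence all of them are covered.

We say that $f\in\ld$ has degree $\mu$ if $R_lf=q^{\mu_l}fR_l$ for all $l$. By
\eqref{R}, $\pi$ preserves degrees.

\subsection{Invariant integration}

Define the following elements of $\fA$, where $j<n$:
\begin{align*}
 \rho_j&=R_jR_{j+1}^{-2}R_{j+2}, & \rho_n&=R_1R_n,\\
 A_j&=-q^{1/2}\lambda^{-1}z_jz_{j+1}^*Q_{j+1}^{-1}, &
 A_n&=q^{-1/2}\lambda^{-1}z_n .
\end{align*}
For all $j\le n$, put $B_j=\kappa_j\rho_j^{-1}A_j^*$. These are the operators
of \cite{KW}, where $A_j$ is written as
$-q^{-5/2}\lambda^{-1}Q_{j+1}^{-1}z_{j+1}^*z_j$. The degrees of $A_j$ and $B_j$
are $\alpha_j$ and $-\alpha_j$. By \eqref{R}, conjugation by $\rho_j$
multiplies $z_k$ by the same factor as $K_j$ does in \eqref{table}. In
particular,
\begin{equation}\label{rhoA}
 \rho_iA_j=q^{a_{ij}}A_j\rho_i,\qquad \rho_iB_j=q^{-a_{ij}}B_j\rho_i .
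\end{equation}
For $f\in\ld$, set
\begin{equation}\label{action}
\begin{aligned}
 K_j^{\pm1}\ang f&=\rho_j^{\pm1}f\rho_j^{\mp1},\\
 E_j\ang f&=A_jf-\rho_jf\rho_j^{-1}A_j=\rho_j\,[\rho_j^{-1}A_j,f],\\
 F_j\ang f&=B_jf\rho_j-q^2f\rho_jB_j=[B_j,f]\,\rho_j .
\end{aligned}
\end{equation}
These maps satisfy \eqref{star}, since $\rho_j$ is hermitian and
$(\rho_j^{-1}A_j)^*=\kappa_jq^{-2}B_j$.

\begin{thl}\label{expansion}
The formulas \eqref{action} are an operator expansion of the action on $\X$,
that is, $\pi(u\ang x)=u\ang\pi(x)$ for $x\in\X$ and $u=K_j^{\pm1},E_j,F_j$.
\end{thl}
\begin{proof}
For $K_j^{\pm1}$ this has just been observed, and by \eqref{star} the claim for
$F_j$ follows from that for $E_j$. Apply Lemma~\ref{key} to
\[
 \partial(x)=\pi(E_j\ang x),\quad \sigma(x)=\pi(K_j\ang x),\quad \tau=\pi,
 \quad Q=Q_l,\quad\theta=\theta_l,
\]
where $l=\min(j+1,n)$. As $E_j$ shifts degrees by $\alpha_j$, the hypotheses
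follow from \eqref{normal}, with $\gamma=q^{-2}$ for $j<n$ and $\gamma=q^2$ for
$j=n$. By \eqref{table} and \eqref{EQdisc},
\[
 E_j\ang Q_{j+1}=-q^{-1/2}z_jz_{j+1}^*\quad(j<n),\qquad
 E_n\ang Q_n=-q^{1/2}z_nQ_n .
\]
Hence the element $A$ provided by the lemma is $A_j$.
\end{proof}

\begin{thp}\label{module}
With the action \eqref{action}, $\ld$ is a $\U$-module *-algebra.
\end{thp}
\begin{proof}
By \eqref{rhoA}, the maps \eqref{action} satisfy \eqref{torus}, so $\tU$ acts
on $\ld$. The Leibniz rule for commutators shows that $\ld$ is a $\tU$-module
algebra, and \eqref{star} holds. It remains to prove that the $r_{ij}$,
$s_{ij}$ and $s'_{ij}$ act as zero. By \eqref{star}, the claim for $s'_{ij}$
follows from that for $s_{ij}$.

{\it Non-zero degree.} Let $r$ be $r_{ij}$ or $s_{ij}$ with $i\ne j$, and put
$\partial(f)=r\ang f$. By Lemma~\ref{primitive},
$\partial(ff')=\partial(f)\tau(f')+\sigma(f)\partial(f')$, where $\sigma$ and
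$\tau$ are conjugations by monomials in the $\rho_k^{\pm1}$ and so fix each
$Q_l$. Assign the degrees $\alpha_k$ and $-\alpha_k$ to $E_k$ and $F_k$. Then
$r$ is homogeneous of some degree $\mu\ne0$. Choose $l$ with $\mu_l\ne0$ and
put $\theta(f)=Q_lfQ_l^{-1}$. Since $A_k$, $B_k$, $\rho_k$ have the degrees
$\alpha_k$, $-\alpha_k$, $0$, we have
$\theta\partial=q^{2\mu_l}\partial\theta$. On the other hand, $r$ acts as zero
on $\X$, so $\partial(Q_l)=\pi(r\ang Q_l)=0$ by Lemma~\ref{expansion}. Now
Lemma~\ref{key}, with $\Y=\cL=\ld$, gives $\partial=0$.

{\it Degree zero.} Only $r_{jj}$ is left. Drop the index $j$ from $E$, $F$,
$A$, $B$ and $\rho$. By \eqref{rhoA},
\begin{align*}
 EF\ang f&=ABf\rho-AfB\rho-\rho BfA+\rho fBA,\\
 FE\ang f&=BAf\rho-AfB\rho-\rho BfA+\rho fAB .
\end{align*}
The difference is $Cf\rho-\rho fC$, where
$C=[A,B]=\kappa_j\rho^{-1}(q^2AA^*-A^*A)$. It equals
$\lambda^{-1}(\rho f\rho^{-1}-\rho^{-1}f\rho)$, as required, provided that
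\begin{equation}\label{C}
 C=\lambda^{-1}(\zeta\rho-\rho^{-1})\quad\text{for some number }\zeta .
\end{equation}
For $j=n$, this is \eqref{AAdisc}, with $\zeta=0$. For $j<n$, put
$w=z_jz_{j+1}^*$. From \eqref{zz} and \eqref{normal} we get
\begin{align*}
 ww^*-q^2w^*w&=(Q_{j+2}-q^2Q_{j+1})(Q_{j+1}-Q_j)\\
  &\qquad-(Q_{j+1}-q^2Q_j)(Q_{j+2}-Q_{j+1})\\
  &=(1-q^2)(Q_{j+1}^2-Q_jQ_{j+2}),
\end{align*}
and therefore
\[
 q^2AA^*-A^*A=q^{-1}\lambda^{-2}Q_{j+1}^{-2}(ww^*-q^2w^*w)
 =\lambda^{-1}(\epsilon_j\epsilon_{j+2}\rho^2-1).
\]
This is \eqref{C} with $\zeta=\epsilon_j\epsilon_{j+2}$.
\end{proof}

The weight in the trace is
\[
 \Gamma=R_1^{-2n}R_2^2\cdots R_n^2 .
\]
For $R_l=|Q_l|^{1/2}$, it equals $|Q_1|^{-n}|Q_2|\cdots|Q_n|$.

\begin{thp}\label{integral}
With the action \eqref{action}, $\FD$ and $\BA$ are $\U$-module *-algebras. For
every real number $c$,
\[
 h(f)=c\,\tr\ov{f\,\Gamma}
\]
is an invariant integral on each of them.
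\end{thp}
\begin{proof}
All coefficients in \eqref{action} lie in $\fA$, so the first claim follows
from Proposition~\ref{module} and Lemma~\ref{trace}. Conjugation by $\Gamma$
multiplies an element of degree $\mu$ by $q^{2(-n\mu_1+\mu_2+\dots+\mu_n)}$,
which is $q^{-2}$ for every $\mu=\alpha_j$. Hence, by \eqref{rhoA}, the operator
$\rho_j\Gamma$ commutes with $\rho_j$, $A_j$ and $B_j$. Omitting closures and
using the trace property from Lemma~\ref{trace}, we obtain
\[
 h(E_j\ang f)=c\,\tr\big([\rho_j^{-1}A_j,f]\,\rho_j\Gamma\big)=0,\qquad
 h(F_j\ang f)=c\,\tr\big([B_j,f]\,\rho_j\Gamma\big)=0,
\]
and $h(K_j^{\pm1}\ang f)=h(f)$. Invariance under the generators implies
invariance under $\U$.
\end{proof}

\section{Concluding remarks}\label{concl}

The proof of Proposition~\ref{module} transfers relations from $\X$ to $\ld$,
but it needs little from $\X$. For each $r$ it uses one equation
$r\ang Q_l=0$, and this can be read off from \eqref{table} and
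Lemma~\ref{expansion}. Suppose that $i<n$. Take $l=j+1$ and $w=z_jz_{j+1}^*$ if
$j<n$, and $l=1$ and $w=z_nQ_1$ if $j=n$. Then $E_i\ang Q_l=0$, and
$E_j\ang Q_l$ is a multiple of $w$. So the equations for $s_{ij}$ and $r_{ij}$
say that $E_i^{1-a_{ij}}\ang w=0$ and $E_i\ang w^*=0$, which is evident from
\eqref{table}. The commutators with $i=n$ reduce to this case by exchanging the
indices and using \eqref{star}. For the remaining element $s_{n,n-1}$ one has
$E_{n-1}\ang Q_1=0$ and
\[
 E_{n-1}E_n^2\ang Q_1=q^{3/2}(q+q^{-1})^2z_nz_{n-1}Q_1
 =(q+q^{-1})E_nE_{n-1}E_n\ang Q_1 .
\]

Condition (D) was used only for the stability of $\BA$, and there some
condition is necessary. Let $n=1$, and let
$z\eta_k=(1-q^{2k+2})^{1/2}\eta_{k+1}$ and $R_1\eta_k=q^k\eta_k$ on the standard
basis of $\ell^2(\mathbb N_0)$. The elements of $\fA$ are band matrices with
entries of at most exponential growth. Put $a_k=(2k)!$, $b_k=(2k+1)!$,
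$u_k=\eta_{a_k}+\eta_{b_k}$ and
$t=\sum_{k\ge1}q^{b_k^2}\ip{\,\cdot\,}{u_k}u_k$. Let $D$ be the smallest
subspace which is invariant under these matrices and contains $t\Hh$ and all
$\eta_k$. Then $t\in\BA$, and the $a_k$-th coordinate of any vector in $D$ is
$O(q^{b_k^2-Na_k})$ for some $N$. But the closure of $K_1\ang t=Q_1tQ_1^{-1}$
maps $\sum_kk^{-1}\eta_{b_k}$ to a vector whose $a_k$-th coordinate is
$k^{-1}q^{b_k^2-4ka_k}$. Thus $K_1\ang t\notin\BA$.

Finally, K\"ursten and Wagner remark that they give no direct method for
finding an operator expansion, and they suggest passing to cross product
algebras. Lemma~\ref{key} is such a method when the grading is implemented by
invertible elements $Q_l$ fixed by the $K_j$ and the $K_j$ act by inner
automorphisms. Up to a scalar, the operator belonging to $E_j$ is the
logarithmic derivative $(E_j\ang Q_l)Q_l^{-1}$.

\end{document}
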